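\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Homoclinic bands and Lyapunov exponents]{Homoclinic bands and non-existence of Lyapunov exponents in the Newhouse domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C29, 37C40, 37G25}
\keywords{Lyapunov exponent; Newhouse domain; homoclinic tangency; homoclinic band}

\begin{document}

\begin{abstract}
Kiriki, Li, Nakano and Soma proved that, for a dense set of diffeomorphisms in the $C^r$ Newhouse domain of a surface ($2\le r<\infty$), an open set of points and an open cone of vectors have no Lyapunov exponent.
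We give a short proof, which also covers $r=\infty$ and all nonzero vectors.
We first make the stable and unstable manifolds of a dissipative saddle share an arc.
One explicit perturbation along this arc then forces an open set to pay exponentially lengthening visits to the saddle.
The argument uses only standard facts of hyperbolic dynamics and Sternberg's linearization theorem.
\end{abstract}

\maketitle

\section{Introduction}

Homoclinic tangencies that cannot be removed by perturbation give rise to many kinds of behavior unknown to hyperbolic systems.
In the Newhouse domain, where such tangencies occur, one finds infinitely many sinks \cite{N74}, arbitrarily fast growth of the number of periodic points \cite{K00}, tangencies of every order \cite{GTS01,GTS07} and wandering domains without time averages \cite{KS17,BB23}.
Kiriki, Li, Nakano and Soma \cite{KLNS26} recently added to this list the absence of Lyapunov exponents on an open set.
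The purpose of this paper is to give a simple proof of their theorem, in the following form.

\begin{main}\label{thm:main}
Let $M$ be a closed surface and $r\in[2,\infty]$.
The Newhouse domain of $\mathrm{Diff}^r(M)$ has a dense subset $\mathcal D$ with the following property.
Each $f\in\mathcal D$ admits a nonempty open set $U\subset M$ such that
\[
\lim_{n\to+\infty}\frac1n\log\|Df^n(z)v\|\quad\text{does not exist}
\]
for any $z\in U$ and any nonzero $v\in T_zM$.
\end{main}

In \cite[Theorem 1]{KLNS26}, $r$ is finite and $v$ is restricted to an open cone.
As in \cite[\S2.1]{KLNS26}, we begin by approximating a $C^r$ diffeomorphism by a $C^\infty$ one.
For non-integer $r$, the space $\mathrm{Diff}^r(M)$ is accordingly understood in the little H\"older sense, in which smooth maps are dense.

The phenomenon goes back to Ott and Yorke \cite{OY08}, who found it in a flow with a figure-eight attractor.
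It was later established for the diffeomorphisms of Colli and Vargas \cite{CV01} in \cite{KLNS22}, and for some piecewise expanding maps in \cite{NSY}.
To reach a dense subset of the Newhouse domain, the proof in \cite{KLNS26} passes to a strongly dissipative saddle by renormalization and adapts the construction of wandering domains in \cite{KS17}, which rests on thick Cantor sets.
It then tunes two alternating growth rates for the return times, and estimates all entries of the resulting products of Jacobian matrices by induction.

None of these steps is needed here, for two reasons.
First, we let the orbits return along a \emph{homoclinic band}, that is, an arc shared by the stable and unstable manifolds of a saddle orbit.
A band does not bend the rectangles that pass along it, so an open set can be trapped by a direct computation (Section~\ref{s:rect}).
Second, we never compute a finite-time exponent.
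If the visits to the saddle lengthen exponentially, a Lyapunov exponent would have to be one of the two exponents of the saddle, and the tangency excludes both (Section~\ref{s:growth}).

Several ingredients are borrowed.
The density of homoclinic bands is due to Gonchenko, Turaev and Shilnikov \cite{GTS01,GTS07}; see also \cite{K00} and, for arbitrary dimension, \cite{MT26}.
Rather than quote it, we prove the case we need in Section~\ref{s:band}.
The idea of raising the order of a tangency step by step with the help of a quadratic one is theirs, as is the use of the ratio of the logarithms of the eigenvalues.
Our version is short because it works with bump functions and reuses one quadratic tangency, which is never unfolded.
Linking a chain of rectangles by translations with disjoint supports is an idea of \cite{CV01,KS17}.
The interplay of exponentially long passages with tangential returns is also the mechanism behind \cite{OY08,KLNS22,KLNS26}.

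As in \cite{KLNS26}, time averages do converge on $U$ (Remark~\ref{rmk:birkhoff}).
Moreover, once the map is smooth, all our perturbations are supported in small discs.
The proof therefore applies to the H\'enon maps $f_{a,b}(x,y)=(1-ax^2+by,x)$ of the plane, and gives the following (compare \cite[Corollary 1.1]{KLNS26}).

\begin{cor}
If $0<|b|<1$ and $f_{a,b}$ has a basic set with a robust homoclinic tangency, then $f_{a,b}$ is a $C^\infty$ limit of diffeomorphisms having a nonempty open set on which no nonzero vector has a Lyapunov exponent.
\end{cor}

\section{An abstract criterion for non-existence}\label{s:abstract}

We first isolate the three properties that destroy Lyapunov exponents.
Throughout, $Q=(-1,1)^2$, and $\rho$ is a smooth function on $\mathbb R^2$ which equals $1$ on the unit disc and is supported in the open disc of radius $2$.

\begin{dfn}
A diffeomorphism $f$ of $M$ satisfies {\bf TR}, {\bf LP} and {\bf EG} if there are a chart identifying an open subset of $M$ with $Q$, a linear map $L(x,y)=(\lambda x,\sigma y)$ with $0<\lambda<1<\sigma$, positive integers $m$, $N$, $n_k$, and nonempty open sets $R_k\subset Q\cap f^{-N}(Q)$ ($k\ge k_0$) with the following properties.
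\begin{itemize}
\item[{\bf TR}] (Tangential return)
The sets $R_k$ shrink to a point $\zeta\in Q\cap f^{-N}(Q)$, and the $(2,2)$-entry of the Jacobian matrix of $f^N$ is $O(\lambda^{n_k})$ on $R_k$.
\item[{\bf LP}] (Linear passage)
On $R_k$ we have $f^{N+mi}=L^i\circ f^N$ for $0\le i\le n_{k+1}$.
For $i=n_{k+1}$, this map sends $R_k$ into $R_{k+1}$.
\item[{\bf EG}] (Exponential growth)
$n_k=\lfloor\theta^k\rfloor$ for some $\theta>1$.
\end{itemize}
\end{dfn}

A \emph{basic set} is a compact, transitive, locally maximal hyperbolic set.
Following \cite{BB23,KLNS26}, the \emph{Newhouse domain} consists of the $f\in\mathrm{Diff}^r(M)$ having a basic set $\Lambda$ with an area contracting periodic point and a robust homoclinic tangency.
The latter means that, for every diffeomorphism $C^r$-close to $f$, some stable manifold and some unstable manifold of the continuation of $\Lambda$ are tangent.
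The Newhouse domain is open.
Theorem~\ref{thm:main} is the combination of the next two statements.

\begin{thm}\label{thm:dense}
The $C^\infty$ diffeomorphisms satisfying {\bf TR}, {\bf LP} and {\bf EG} are dense in the Newhouse domain of $\mathrm{Diff}^r(M)$.
\end{thm}

\begin{thm}\label{thm:criterion}
If $f$ satisfies {\bf TR}, {\bf LP} and {\bf EG}, then $\frac1n\log\|Df^n(z)v\|$ has no limit for any $z\in R_{k_0}$ and any nonzero $v\in T_zM$.
\end{thm}

The proof of Theorem~\ref{thm:dense} begins below and ends in Section~\ref{s:rect}.
Theorem~\ref{thm:criterion} is proved, independently, in Section~\ref{s:growth}.

\subsection{Local perturbations}\label{ss:local}

Let $\mathcal O$ be the orbit of a saddle periodic point, and write $W^s$, $W^u$ for the stable and unstable manifolds of $\mathcal O$.
A \emph{homoclinic point} is a point of $(W^s\cap W^u)\setminus\mathcal O$.
Given a closed disc $B$ disjoint from $\mathcal O$, a \emph{perturbation in $B$} is a map $g=\Phi\circ f$, where $\Phi$ is a diffeomorphism supported in $B$.
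The following facts are immediate.
\begin{itemize}
\item If $\gamma^s\subset W^s$ and $f^i(\gamma^s)\cap B=\emptyset$ for all $i\ge1$, then $\gamma^s$ lies in the stable manifold of $\mathcal O$ for $g$.
\item If $\gamma^u\subset W^u$ and $f^{-i}(\gamma^u)\cap B=\emptyset$ for all $i\ge1$, then $\Phi(\gamma^u)$ lies in the unstable manifold of $\mathcal O$ for $g$.
\end{itemize}
The orbit of a homoclinic point $q$ accumulates only on $\mathcal O$.
Hence both facts apply to short arcs through $q$ when $B$ is a small disc around $q$.

\subsection{Reduction to a two-sided nonresonant saddle}

We use the following standard properties of an infinite basic set $\Lambda$ (see \cite{KH95,PT93}).
Periodic pseudo-orbits in $\Lambda$ are shadowed by periodic orbits in $\Lambda$.
Every periodic orbit in $\Lambda$ has infinitely many transverse homoclinic orbits in $\Lambda$.
Its stable manifold contains arcs arbitrarily $C^1$-close to any given local stable manifold of $\Lambda$, and likewise for unstable manifolds.

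\begin{lem}\label{lem:saddle}
Every element of the Newhouse domain is a $C^r$ limit of $C^\infty$ diffeomorphisms $f$ having a saddle $p=f^m(p)$ such that:
\begin{enumerate}
\item[(S1)] the eigenvalues of $Df^m(p)$ satisfy $0<\lambda<1<\sigma$, $\lambda\sigma<1$ and $\log\lambda/\log\sigma\notin\mathbb Q$;
\item[(S2)] both branches of $W^u(p)\setminus\{p\}$ contain transverse homoclinic points, and there are infinitely many homoclinic orbits;
\item[(S3)] $W^s$ and $W^u$ have a quadratic tangency.
\end{enumerate}
\end{lem}

\begin{proof}
We may start from a $C^\infty$ element $f$ of the Newhouse domain.
Its basic set $\Lambda$ is infinite, since by the Kupka--Smale theorem a single periodic orbit has no robust tangency.
Take an area contracting periodic orbit in $\Lambda$ and an orbit in $\Lambda$ homoclinic to it.
Closing up longer and longer segments of the latter by shadowing, we get infinitely many periodic orbits in $\Lambda$.
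They spend almost all their time near the given one, so they are area contracting.

Choose three area contracting periodic points of $\Lambda$ very close to each other.
Their local stable manifolds are disjoint, nearly parallel arcs.
Let $p$ be the point on the middle arc (this is the classical argument on boundary periodic points, cf.~\cite{NP73}).
Each branch of $W^u(p)\setminus\{p\}$ crosses one of the two outer arcs transversally, and therefore crosses $W^s$ transversally.
This gives (S2), which persists under small perturbations.
Let $m$ be twice the period of $p$, so that the eigenvalues are positive.
A small perturbation near $p$, changing one eigenvalue, gives (S1).

By robustness, a stable arc and an unstable arc of $\Lambda$ are still tangent at some point $z$.
This point is not in $\Lambda$, and its orbit accumulates only on $\Lambda$.
So, after shortening the arcs, we find a disc $B$ around $z$ that is at positive distance from $\Lambda$, from the forward iterates of the stable arc, and from the backward iterates of the unstable arc.
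The same holds for the corresponding arcs on nearby leaves, among which are arcs of $W^s$ and $W^u$ converging in $C^1$ to the two given ones.
A rigid motion close to the identity, cut off in $B$, makes such an arc of $W^u$ tangent to such an arc of $W^s$.
If their curvatures then agree at the tangency, we bend the first slightly.
By \S\ref{ss:local} this gives (S3), and the eigenvalues at $p$ are unchanged.
\end{proof}

\subsection{Passages near the saddle}

Sternberg's theorem \cite{S58} says that a $C^\infty$ diffeomorphism is $C^\infty$-conjugate to its linear part near a saddle fixed point, provided that neither eigenvalue equals $\lambda^i\sigma^j$ with integers $i,j\ge0$, $i+j\ge2$.
Under (S1) we thus have a smooth chart onto $Q$, centered at $p$, in which
\[
f^m(x,y)=L(x,y)=(\lambda x,\sigma y)\qquad\text{on }Q\cap L^{-1}(Q).
\]
The $x$-axis lies in $W^s$, the $y$-axis lies in $W^u$, and every homoclinic orbit meets both.
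After a perturbation away from $\mathcal O$, we recover such a chart by shrinking and rescaling.

\begin{lem}\label{lem:passage}
Let $q=(\xi,0)$ and $q'=(0,\eta)$ be points of $Q\setminus\{p\}$, and let $\varepsilon>0$.
If $z$ is close enough to $q$ and $L^nz$ is close enough to $q'$, then $f^{mi}(z)=L^iz$ for $0\le i\le n$, and the points $f(z),\dots,f^{mn}(z)$ are $\varepsilon$-close to the set
\[
\{f^i(q):i\ge1\}\cup\{f^{-i}(q'):i\ge0\}.
\]
\end{lem}

\begin{proof}
Write $z=(x,y)$ and $L^nz=(x',y')$.
Then $L^iz=(\lambda^ix,\sigma^{i-n}y')\in Q$ for $0\le i\le n$, which gives the first claim.
As $z\to q$ and $L^nz\to q'$, we have $n\to\infty$.
Hence $L^iz$ becomes uniformly close to $L^iq$ for $i\le n/2$, and to $L^{i-n}q'$ for $i\ge n/2$.
The uniform continuity of $f,\dots,f^{m-1}$ takes care of the remaining iterates.
\end{proof}

\section{Creation of a homoclinic band}\label{s:band}

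Let $f$ be a $C^\infty$ diffeomorphism satisfying (S1)--(S3).
Let $\Gamma$ be the union of $\mathcal O$, one orbit of quadratic tangency, and one transverse homoclinic orbit through each branch of $W^u(p)\setminus\{p\}$.
This is a compact invariant set.

The next lemma comes from a simple picture.
The quadratic tangency folds $W^s$ into thin parabolas, whose tips accumulate on the whole $x$-axis.
At a suitable distance from the tip, such a parabola has any prescribed nonzero $\ell$-th derivative, while its lower derivatives are still small.

\begin{lem}\label{lem:parabola}
Let $q=(\xi,0)\in Q\setminus\Gamma$, let $\ell\ge1$ be an integer, and let $d\ne0$.
There are a closed disc $B$ around $q$, disjoint from $\Gamma$, and a sequence of arcs $y=h_n(x)$ of $W^s$ through points $z_n=(x_n,h_n(x_n))\to q$, such that
\begin{equation}\label{eq:jets}
h_n^{(i)}(x_n)\to0\quad(1\le i<\ell),\qquad h_n^{(\ell)}(x_n)\to d,
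\end{equation}
and the images of these arcs under $f^i$, $i\ge1$, do not meet $B$.
\end{lem}

\begin{proof}
\emph{Step 1: the parabolas.}
Take points $(0,\bar y)$ and $(\bar x,0)=f^N(0,\bar y)$ of $Q$ on the orbit of quadratic tangency, and write $T=(T_1,T_2)$ for $f^N$ near $(0,\bar y)$.
At this point $T_2=\partial_yT_2=0$, so $c:=\partial_xT_2(0,\bar y)\ne0$.
The curve $T_2=0$ is thus a graph $x=\varphi(y)$ with
\[
\varphi(\bar y)=\varphi'(\bar y)=0,\qquad \kappa:=\tfrac12\varphi''(\bar y)\ne0 .
\]
By the choice of $\Gamma$, it contains a transverse homoclinic point $(0,\eta)\in Q$ with $c\xi/\eta>0$.
Let $y=w(x)$ be the arc of $W^s$ through this point.
For large $j$, its preimage under $L^j\circ T$ is the arc of $W^s$ given by
\begin{equation}\label{eq:pullback}
T_2(x,y)=\sigma^{-j}\,w\bigl(\lambda^jT_1(x,y)\bigr).
\end{equation}
The right-hand side and each of its derivatives are $O(\sigma^{-j})$.
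By the implicit function theorem, \eqref{eq:pullback} defines a graph $x=\varphi_j(y)$ over a fixed interval around $\bar y$, and $\varphi_j-\varphi$ and each of its derivatives are $O(\sigma^{-j})$.
So $\varphi_j$ has a critical point $y_j=\bar y+O(\sigma^{-j})$, with critical value $\mu_j=O(\sigma^{-j})$.
Evaluating \eqref{eq:pullback} at $(\mu_j,y_j)$, we get
\[
c\mu_j+O(\sigma^{-2j})=\sigma^{-j}(\eta+o(1)).
\]
Since $\log\lambda/\log\sigma$ is irrational, there is a sequence of pairs $(n,j)$, with $n\to\infty$ and $j=j(n)\to\infty$, along which $\lambda^{-n}\sigma^{-j}\to c\xi/\eta$.
All limits below are taken along this sequence.
Then $\xi_n:=\lambda^{-n}\mu_j\to\xi$.
Pulling back once more, by $L^n$, we see that the part in $Q$ of the curve
\[
C_n:\quad \lambda^nx=\varphi_j(\sigma^ny)
\]
lies in $W^s$.
Its tip $(\xi_n,\sigma^{-n}y_j)$ tends to $q$.

\smallskip
\emph{Step 2: the derivatives.}
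Define $\varepsilon>0$ by $\varepsilon^{2\ell-1}=\lambda^n\sigma^{-2n}$, and put $\delta=\sigma^n\varepsilon^\ell$.
Then $\delta^2=\lambda^n\varepsilon$, and both $\varepsilon$ and $\delta$ tend to $0$.
In the coordinates $(X,Y)$ defined by
\[
x=\xi_n+\varepsilon X,\qquad y=\sigma^{-n}y_j+\varepsilon^\ell Y,
\]
the equation of $C_n$ reads
\[
X=\delta^{-2}\bigl(\varphi_j(y_j+\delta Y)-\varphi_j(y_j)\bigr).
\]
By Taylor's formula, the right-hand side converges to $\kappa Y^2$ in $C^\infty$ on compact sets.

The parabola $X=\kappa Y^2$ has the two branches $Y=\pm\sqrt{X/\kappa}$.
Their $\ell$-th derivatives are $\pm A|X|^{1/2-\ell}$ with a constant $A\ne0$, so together they take every nonzero value.
Choose a branch $H$ and a point $X_*\ne0$ with $H^{(\ell)}(X_*)=d$.
Near $(X_*,H(X_*))$, the curve $C_n$ is a graph $Y=H_n(X)$ with $H_n\to H$ in $C^\infty$.
Write this graph as $y=h_n(x)$ and put $x_n=\xi_n+\varepsilon X_*$.
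Then $z_n\to q$ and
\[
h_n^{(i)}(x_n)=\varepsilon^{\ell-i}H_n^{(i)}(X_*)\qquad(i\ge1),
\]
which gives \eqref{eq:jets}.

\smallskip
\emph{Step 3: the forward orbits.}
The set $K=\Gamma\cup\{f^i(q):i\ge1\}$ is compact and does not contain $q$.
Take $B$ disjoint from $K$.
By construction,
\[
z_n\to q,\qquad L^nz_n\to(0,\bar y),\qquad TL^nz_n\to(\bar x,0),\qquad L^jTL^nz_n\to(0,\eta),
\]
and the last convergence takes place along the stable arc $y=w(x)$.
Applying Lemma~\ref{lem:passage} to the two linear passages, we find that $\sup_{i\ge1}\operatorname{dist}(f^i(z_n),K)\to0$.
The forward iterates of a short stable arc around $z_n$ stay uniformly close to those of $z_n$.
It remains to discard finitely many $n$ and to shorten the arcs.
\end{proof}

\begin{prop}\label{prop:band}
For every integer $s\ge1$, there are $C^\infty$ diffeomorphisms arbitrarily $C^s$-close to $f$, and equal to $f$ near $\mathcal O$, for which $\mathcal O$ has a homoclinic band.
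\end{prop}

\begin{proof}
Call a homoclinic point \emph{$\ell$-flat} if the stable and unstable arcs through it agree there up to order $\ell$.
We show by induction on $\ell$ that an arbitrarily $C^\infty$-small perturbation, which leaves $f$ unchanged near $\Gamma$, creates an $\ell$-flat homoclinic point outside $\Gamma$.
Such perturbations preserve (S1)--(S3), with the same set $\Gamma$.
For $\ell=0$, any homoclinic point outside $\Gamma$ will do.

Suppose that $f$ has an $(\ell-1)$-flat homoclinic point $q\notin\Gamma$.
Replacing $q$ by an iterate, we take $q=(\xi,0)\in Q$.
We may assume that the unstable arc through $q$ is a graph $y=h(x)$: this is automatic if $\ell\ge2$, and is achieved by a small local rotation about $q$ if $\ell=1$.
Thus $h^{(i)}(\xi)=0$ for $i<\ell$.
If $d:=h^{(\ell)}(\xi)$ vanishes, there is nothing to do.
Otherwise we apply Lemma~\ref{lem:parabola}, and shrink $B$ and the unstable arc so that the backward iterates of this arc miss $B$.

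Put $\tau_n=x_n-\xi$, and let $P_n$ be the Taylor polynomial of degree $\ell$ at $\xi$ of the function $h_n(x+\tau_n)-h(x)$.
By Lemma~\ref{lem:parabola}, $\tau_n$ and the coefficients of $P_n$ tend to $0$.
Using a fixed bump function, we obtain diffeomorphisms $\Phi_n$, supported in $B$ and tending to the identity in $C^\infty$, such that
\[
\Phi_n(x,y)=(x+\tau_n,\ y+P_n(x))\qquad\text{near }q.
\]
The image under $\Phi_n$ of the graph of $h$ agrees with the graph of $h_n$ up to order $\ell$ at $z_n$.
By \S\ref{ss:local}, $z_n\in B$ is an $\ell$-flat homoclinic point of $\Phi_n\circ f$.
This completes the induction.

Finally, let $q=(\xi,0)$ be $s$-flat, with unstable arc $y=h(x)$.
Then $h^{(i)}(x)=O(|x-\xi|^{s+1-i})$ for $0\le i\le s$.
Hence the map
\[
\Phi(z)=z-\rho\Bigl(\frac{z-q}{\delta}\Bigr)\,(0,h(x)),\qquad z=(x,y),
\]
is $O(\delta)$-close to the identity in $C^s$ as $\delta\to0$.
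It sends a piece of the graph of $h$ around $q$ into the $x$-axis.
By \S\ref{ss:local}, $\Phi\circ f$ has a homoclinic band.
\end{proof}

\section{Rectangle lemma along the band}\label{s:rect}

Let $f$ be a $C^\infty$ diffeomorphism with a saddle that satisfies (S1) and has a homoclinic band.
Iterating the band backward and forward, we find $N\ge1$ and points $\zeta=(0,\eta)$ and $q=(\xi,0)=f^N(\zeta)$ of $Q$ such that $T=(T_1,T_2):=f^N$ satisfies $T_2(0,y)=0$ for all $y$ near $\eta$.
Consequently,
\begin{equation}\label{eq:band}
T_2(x,y)=O(|x|)\quad\text{and}\quad\partial_yT_2(x,y)=O(|x|)\qquad\text{near }\zeta.
\end{equation}
Since $\lambda\sigma<1$, we can fix $\theta>1$ with $\lambda\sigma^\theta<1$.
Put $n_k=\lfloor\theta^k\rfloor$, so that
\begin{equation}\label{eq:dissip}
\lambda^{n_k}\sigma^{n_{k+1}}\le\lambda^{-1}(\lambda\sigma^\theta)^{\theta^k}=o(4^{-k}).
\end{equation}

Each return will use its own piece of the band.
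For large $k$, set
\[
y_k=\eta+2^{-k},\qquad q_k=T(0,y_k),\qquad
R_k=\bigl\{(x,y):|x|<\lambda^{n_k},\ |y-y_k|<4^{-k}\bigr\}.
\]
As $T$ is bi-Lipschitz near $\zeta$, the discs of radius $2\cdot3^{-k}$ around the points $q_k$ are pairwise disjoint for large $k$.
Define $g=\Phi\circ f$, where
\[
\Phi(z)=z+\sum_{k\ge k_0}\rho\bigl(3^k(z-q_k)\bigr)\,\bigl(0,\ \sigma^{-n_{k+1}}y_{k+1}\bigr).
\]
The $C^s$ norm of the $k$-th term is $O(3^{ks}\sigma^{-n_{k+1}})$, which is summable for every $s$.
Thus $g$ is a $C^\infty$ diffeomorphism for large $k_0$, and $g\to f$ in $C^\infty$ as $k_0\to\infty$.

\begin{lem}\label{lem:rect}
If $k_0$ is large enough, then $g$ satisfies {\bf TR}, {\bf LP} and {\bf EG}.
\end{lem}

\begin{proof}
Let $k\ge k_0$ and $z\in R_k$.
Then $|T(z)-q_k|=O(4^{-k})$, which is less than $3^{-k}$.
Therefore
\begin{equation}\label{eq:translate}
z':=\Phi(T(z))=T(z)+\bigl(0,\ \sigma^{-n_{k+1}}y_{k+1}\bigr),
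\end{equation}
and
\[
L^{n_{k+1}}z'=\bigl(\lambda^{n_{k+1}}T_1(z),\ \ y_{k+1}+\sigma^{n_{k+1}}T_2(z)\bigr).
\]
Here $|T_1(z)|<1$, and $|\sigma^{n_{k+1}}T_2(z)|<4^{-k-1}$ by \eqref{eq:band} and \eqref{eq:dissip}.
Hence $L^{n_{k+1}}z'\in R_{k+1}$.

We check that $\Phi$ acts only once along this itinerary.
Fix a closed disc $B$ around $q$ disjoint from the compact set $\mathcal O\cup\{f^i(q):i\ne0\}$.
For large $k_0$, the support of $\Phi$ lies in $B$, the points $z$ and $L^{n_{k+1}}z'$ are close to $\zeta$, and $z'$ is close to $q$, uniformly in $k\ge k_0$.
So $f^i(z)\notin B$ for $0<i<N$ by continuity, and $f^i(z')\notin B$ for $0<i\le mn_{k+1}$ by Lemma~\ref{lem:passage}.
It follows that $g^N(z)=z'$ and $g^{mi}(z')=L^iz'$ for $0\le i\le n_{k+1}$, which proves {\bf LP}.

By \eqref{eq:translate}, $Dg^N=DT$ on $R_k$, so {\bf TR} follows from \eqref{eq:band}.
Condition {\bf EG} holds by the choice of $n_k$.
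\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $\mathcal U$ be a nonempty open subset of the Newhouse domain.
By Lemma~\ref{lem:saddle}, it contains a $C^\infty$ diffeomorphism $f$ satisfying (S1)--(S3).
For some integer $s$, even when $r=\infty$, it also contains every $C^\infty$ diffeomorphism sufficiently $C^s$-close to $f$.
Proposition~\ref{prop:band} followed by Lemma~\ref{lem:rect} gives an element of $\mathcal U$ satisfying the three conditions.
\end{proof}

\begin{remark}\label{rmk:birkhoff}
Between two consecutive rectangles, the $g$-orbit of a point of $R_{k_0}$ spends a bounded time outside any given neighborhood of $\mathcal O$.
Up to time $t$ it makes $O(\log t)$ such returns.
So the time averages of every continuous function converge on $R_{k_0}$ to its mean over $\mathcal O$.
\end{remark}

\section{Asymptotic behavior of tangent vectors}\label{s:growth}

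\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix $z\in R_{k_0}$ and a nonzero $v\in T_zM$.
Put $t_{k_0}=0$ and $t_{k+1}=t_k+N+mn_{k+1}$.
Then $f^{t_k}(z)\in R_k$ by {\bf LP}.
By {\bf EG}, the numbers $n_k$, $n_{k+1}$ and $t_{k+1}$ have bounded ratios.
In the chart, write
\[
v_k=(u_k,w_k)=Df^{t_k}(z)v,\qquad v_k'=(u_k',w_k')=Df^{t_k+N}(z)v,
\]
so that $v_{k+1}=L^{n_{k+1}}v_k'$.
The linear passages of the orbit stay in a compact subset of $Q$, so we may measure vectors along them in the maximum norm of the chart.

\smallskip
\emph{Step 1: the effect of a return.}
Set
\[
\alpha_k=\frac{|u_k|}{\|v_k\|},\qquad\beta_k=\frac{|w_k'|}{\|v_k'\|},
\]
and call a sequence \emph{negligible} if it is $O(e^{-\gamma n_k})$ for some $\gamma>0$.
By {\bf TR}, the matrices taking $v_k$ to $v_k'$ converge to $Df^N(\zeta)$.
This matrix is invertible and its $(2,2)$-entry vanishes, so its $(2,1)$-entry $c$ is nonzero.
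Hence $\|v_k'\|/\|v_k\|$ is bounded away from $0$ and $\infty$, and
\[
w_k'=(c+o(1))\,u_k+O(\lambda^{n_k})\,w_k .
\]
It follows that
\begin{equation}\label{eq:swap}
(\alpha_k)\text{ is negligible}\iff(\beta_k)\text{ is negligible}.
\end{equation}

\smallskip
\emph{Step 2: only two exponents are possible.}
Suppose that $\frac1t\log\|Df^t(z)v\|$ has a limit.
The limit is finite, and we write it as $\frac1m\log\nu$.
Abbreviate $n=n_{k+1}$.
Since $t_{k+1}=O(n)$, we have $\log\|Df^t(z)v\|=\frac tm\log\nu+o(n)$ uniformly for $t_k\le t\le t_{k+1}$.
By {\bf LP}, this gives
\begin{equation}\label{eq:rate}
\max\bigl\{\lambda^i|u_k'|,\ \sigma^i|w_k'|\bigr\}=\nu^i\,e^{o(n)}\,\|v_k'\|
\qquad\text{uniformly for }0\le i\le n.
\end{equation}
At two of the three times $i=0,\lfloor n/2\rfloor,n$, the maximum is attained by the same term.
Dividing the two corresponding equalities and letting $k\to\infty$, we obtain $\nu=\lambda$ or $\nu=\sigma$.
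Moreover, \eqref{eq:rate} with $i=n$ says that
\begin{equation}\label{eq:full}
\|v_{k+1}\|=\nu^n\,e^{o(n)}\,\|v_k'\|.
\end{equation}

\smallskip
\emph{Step 3: neither occurs.}
If $\nu=\sigma$, then
\[
\alpha_{k+1}=\frac{\lambda^n|u_k'|}{\|v_{k+1}\|}\le(\lambda/\sigma)^ne^{o(n)}.
\]
So $(\alpha_k)$ is negligible, and by \eqref{eq:swap} so is $(\beta_k)$.
Then
\[
\frac{\|v_{k+1}\|}{\sigma^n\|v_k'\|}\le\max\bigl\{(\lambda/\sigma)^n,\ \beta_k\bigr\}
\]
is negligible, which contradicts \eqref{eq:full}.

If $\nu=\lambda$, then
\[
\beta_k=\frac{\sigma^{-n}|w_{k+1}|}{\|v_k'\|}\le(\lambda/\sigma)^ne^{o(n)}.
\]
So $(\beta_k)$ is negligible, and by \eqref{eq:swap} so is $(\alpha_k)$.
Then
\[
\frac{\lambda^n\|v_k'\|}{\|v_{k+1}\|}\le\max\bigl\{\alpha_{k+1},\ (\lambda/\sigma)^n\bigr\}
\]
is negligible, which again contradicts \eqref{eq:full}.
Therefore the limit does not exist.
\end{proof}

Together with Theorem~\ref{thm:dense}, this proves Theorem~\ref{thm:main} with $U=R_{k_0}$.

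\end{document}
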